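# Validity time and mode selection for the Vlasov equation on a long-range lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linearized Vlasov equation describes a lattice of $N$ rotators with long-range couplings, started at random from a homogeneous state, throughout the exponential stage of an instability. The duration of this stage is given by an explicit formula, and the error is controlled scale by scale. The result covers the $\alpha$-HMF model for all $0\le\alpha<d$ in any dimension $d$, and the marginal exponent $\alpha=d$ with a weakly softened core. The mean-field mode does not dominate in general. For each $0<\alpha<d$ we give a state that has no growing mode in the HMF model but is unstable on the lattice. For $\alpha=d$, the instability of a waterbag of half-width $\Delta<1/2$ develops first on domains of $N^{4\Delta^2}$ sites, in a time $2\Delta\log N$.

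## 1. Introduction

Gravitating systems, plasmas and spin lattices with slowly decaying couplings are governed at large $N$ by a Vlasov equation. Its stable stationary solutions appear at finite $N$ as long-lived states. Unstable ones are destroyed by the amplification of finite-size fluctuations. We ask how long this amplification lasts on a lattice, and which length scale it selects.

We consider rotators on a periodic $d$-dimensional lattice, with Hamiltonian

$$
H=\sum_x\frac{p_x^2}{2}-\frac12\sum_{x,y}J(x-y)\cos(q_x-q_y). \tag{1}
$$

The choice $J(x)\propto|x|^{-\alpha}$ gives the $\alpha$-HMF model [1], and $\alpha=0$ gives the Hamiltonian Mean Field (HMF) model.

Bachelard, Dauxois, De Ninno, Ruffo and Staniscia [2] formally derived a Vlasov equation for this lattice when $d=1$ and $\alpha<1$, with one dispersion relation for each Fourier mode. For the waterbag, the mean-field mode $k=0$ grows fastest. Their simulations found no state in which another mode prevails, which they took as support for the conjecture that the model behaves in all respects like the HMF model. The same dominance was later reported for overdamped dynamics [3]. The exponent $\alpha=1$ was excluded in [2] and has been explored numerically [4].

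On fixed time intervals, the Vlasov limit is rigorously established for mean-field particles [5] and for broad classes of unequal couplings [6,7]. The underlying estimates deteriorate exponentially in time, at a rate that exceeds the true growth rate in general. For mean-field particles, the time scale $\log N$ of an instability was obtained by a linear argument in [8]. It was proved in [9] for prepared data carrying a seed much larger than the sampling noise. A lattice adds a further difficulty. For $\alpha>d/2$ the noise in the local field is of order $N^{\alpha/d-1}$, far above the seed $N^{-1/2}$ of the unstable modes. The threshold $d/2$ is known from relaxation times [10,11] and from the fluctuations of interacting diffusions [12].

We obtain three results for independent random initial data.

1. The linearized Vlasov equation is valid up to any fixed fraction, less than one, of the time
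$$T_N=\min_k\frac{\log V_k}{2\lambda_k}.$$
Here $\lambda_k$ is the growth rate of mode $k$, and $V_k$ is the number of sites in a cube of one wavelength. For the power laws considered here, this time is optimal.
2. For $\alpha<d$ the fastest modes have Gaussian amplitudes. The mean-field mode wins for every symmetric single-humped momentum distribution, but the conjecture above is false for every $0<\alpha<d$.
3. For $\alpha=d$, with a core that can be smaller than any power of $N$, the selected domains contain $N^{s_*}$ sites. The exponent $s_*$ varies continuously with the width of the waterbag.

The competition between seed size and growth rate is familiar from spinodal decomposition in stochastic Kac models [13]. Bounding fluctuations through the sensitivity to initial data is also a known strategy; see in particular [14]. We combine it with norms whose exponent changes in time, as in the theory of hypercontractivity [15].

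Section 2 sets up the linearized equation, and Section 3 estimates its propagator. Section 4 proves the validity theorem. Sections 5 and 6 apply it to $\alpha<d$ and $\alpha=d$, and Section 7 concludes.

## 2. Vlasov equation on a finite lattice

Sites $x$ and wave numbers $k$ belong to $(\mathbb Z/L\mathbb Z)^d$, and $N=L^d$. We write $|x|$ and $\|x\|$ for the Euclidean and maximum norms of the representative closest to the origin. The $\ell^b$ norm over sites is $\|\cdot\|_b$.

The coupling is even and satisfies

$$
\sum_xJ(x)=1,\qquad 0\le J(x)\le\frac{A}{r+|x|^d}, \tag{2}
$$

where $A$ is fixed and $r=r_N$ measures the number of effective neighbors. The two main examples, each normalized by a constant $\tilde N$, are

$$
J(x)=\tilde N^{-1}\max(1,|x|)^{-\alpha},\qquad 0\le\alpha<d,\quad r=N^{1-\alpha/d}, \tag{3}
$$

$$
J(x)=\tilde N^{-1}(r+|x|^d)^{-1}. \tag{4}
$$

The term $J(0)$ exerts no force.

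The initial angles $q_x^0$ are uniform, the initial momenta $p_x^0$ have a density $f_0$ with finite first moment, and all these variables are independent. We call $f_0$ *single-humped* if it is even and nonincreasing in $|p|$. Throughout, we assume one of the following:

- $r\ge N^a$ for some fixed $a>0$;
- $f_0$ is single-humped and $\log r/\log\log N\to\infty$.

All times are at most $B\log N$, with $B$ fixed but arbitrary. The notation $X\prec Y$ means that, for each $\kappa>0$, one has $X\le r^\kappa Y$ for large $N$, uniformly in the other variables. In particular, powers of $\log N$ are $\prec1$. An event has *overwhelming probability* if it fails with probability $O(N^{-D})$ for every $D$.

Set $S_x=e^{iq_x}$, and let $J$ also denote convolution on the lattice. The equations of motion are

$$
\ddot q_x=\operatorname{Im}(h_x\bar S_x),\qquad h=JS. \tag{5}
$$

The Vlasov equation of [2], written site by site, is

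$$
\partial_tf_x+p\,\partial_qf_x+\operatorname{Im}(h_xe^{-iq})\,\partial_pf_x=0,\qquad h=J\iint e^{iq}f\,dq\,dp .
$$

Linearize it around $f_0/2\pi$, taking as initial datum the Dirac mass at $(q_x^0,p_x^0)$ on each site. Integration along free trajectories gives, for the moment of $e^{iq}$,

$$
S^{\rm lin}=S^0+K\star JS^{\rm lin},\qquad S_x^0(t)=e^{i(q_x^0+p_x^0t)}. \tag{6}
$$

Here $\star$ is convolution on $[0,t]$, and

$$
K(t)=\tfrac12t\,\varphi(t),\qquad \varphi(t)=\int e^{ipt}f_0(p)\,dp .
$$

## 3. The dispersion relation

The eigenvalues of $J$ are $c_k=\sum_xJ(x)e^{-2\pi ik\cdot x/L}\in[-1,1]$. A mode with eigenvalue $c$ has the dispersion relation

$$
\epsilon(z,c):=1-c\hat K(z)=0,\qquad \hat K(z)=\frac12\int\frac{f_0(p)}{(z-ip)^2}\,dp,\qquad \operatorname{Re}z>0. \tag{7}
$$

Let $\lambda(c)$ be the largest real part of a root, or zero if there is none.

For $\beta>0$, the function $\hat K$ vanishes at infinity in $\operatorname{Re}z\ge\beta$. It also satisfies $|\hat K|\le1/(2\beta^2)$ there, and $\int|\hat K(\beta+iy)|\,dy\le\pi/(2\beta)$. Hence $\lambda(c)\le\sqrt{|c|/2}$, and $\lambda$ is continuous by Hurwitz's theorem.

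Let $R_c$ solve $R_c=K+cK\star R_c$, so that its Laplace transform is $\hat K/\epsilon$. The response to one free rotator is

$$
u_c(t,p)=e^{ipt}+c\int_0^tR_c(t-t')e^{ipt'}dt' .
$$

**Lemma 1.** *(a) Uniformly for $|c|\le1$, one has $|R_c(t)|\prec e^{\lambda(c)t}$.*

*(b) For each $\lambda_0>0$ there is $C$ such that $\int|u_c(t,p)|^2f_0\,dp\ge C^{-1}e^{2\lambda(c)t}$ whenever $\lambda(c)\ge\lambda_0$ and $t\ge C$.*

*Proof.* (a) By compactness, $|\epsilon|$ is bounded below on the set $\operatorname{Re}z\ge\lambda(c)+\beta$, $|c|\le1$. Laplace inversion gives $|R_c(t)|\le C_\beta e^{(\lambda(c)+\beta)t}$ for every $\beta>0$. This suffices when $r\ge N^a$.

A single-humped density is a mixture $\int w_\Delta\,\omega(d\Delta)$ of waterbags $w_\Delta=\mathbf 1_{|p|<\Delta}/2\Delta$. Then

$$
\hat K(z)=\frac12\int\frac{\omega(d\Delta)}{z^2+\Delta^2}=\langle e,(z^2+\Omega)^{-1}e\rangle, \tag{8}
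$$

where $\Omega$ is multiplication by $\Delta^2$ on $L^2(\omega)$ and $e\equiv2^{-1/2}$. The rank-one resolvent formula gives $\hat K/\epsilon=\langle e,(z^2+\Omega_c)^{-1}e\rangle$, with $\Omega_c=\Omega-c\,e\langle e,\cdot\rangle$. This operator is self-adjoint and bounded below by $-\lambda(c)^2$. Therefore

$$
|R_c(t)|=\big|\langle e,\Omega_c^{-1/2}\sin(t\,\Omega_c^{1/2})e\rangle\big|\le\tfrac12te^{\lambda(c)t}.
$$

(b) By compactness it suffices to work near one value $c_*$. Choose $\beta\in(0,\lambda_0/2)$ such that $\epsilon(\cdot,c_*)$ has no zero on $\operatorname{Re}z=\beta$. For $c$ near $c_*$, the zeros $z_1,\dots,z_n$ to the right of this line stay in a compact set, and $n$ is constant. Put $Q(z)=\prod_j(z-z_j)$.

The transform of $u_c$ is $1/[(z-ip)\epsilon]$. Shifting the inversion contour gives, uniformly in $p$,

$$
u_c(t,p)=-\frac{P_t(ip)}{Q(ip)}+O(e^{\beta t}),
$$

where $P_t$ is the polynomial of degree less than $n$ that interpolates $e^{zt}Q/\epsilon$ at the $z_j$, with multiplicity. Since $\epsilon/Q$ is bounded near these zeros, $\max_j|P_t(z_j)|\ge C^{-1}e^{\lambda(c)t}$. Finally, $\int|P(ip)|^2(1+|p|)^{-2n}f_0\,dp$ is the square of a norm on polynomials of degree less than $n$. It therefore dominates a constant times $\max_j|P(z_j)|^2$. ∎

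For single-humped $f_0$, Eq. (8) also shows that the root of (7) is real and unique when it exists. Thus $\lambda(c)$ is nondecreasing, and it is smooth and strictly increasing where it is positive.

We now define

$$
V_k=\frac{N}{\max(1,\|k\|)^d},\qquad T_N=\min_k\frac{\log V_k}{2\lambda(c_k)}\in(0,\infty]. \tag{9}
$$

An average over $V_k$ sites starts at size $V_k^{-1/2}$, so $T_N$ is the first time at which some scale is amplified to order one. Call a pair $(\mu,\nu)$ *admissible* if

$$
\mu\ge0,\qquad 0\le\nu\le\frac1{2T_N},\qquad \lambda(c_k)\le\mu+\nu\log V_k\quad\text{for all }k. \tag{10}
$$

Both $(0,1/2T_N)$ and $(\lambda_{\max},0)$ are admissible, where $\lambda_{\max}=\max_k\lambda(c_k)$.

Let $R(t)$ be the lattice kernel with Fourier multiplier $R_{c_k}(t)$. The solution of (6) is $S^{\rm lin}=GS^0$, with $G=1+R\star J$. The next bound says that the growth can be paid for by a change of Lebesgue exponent.

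**Lemma 2.** *If $(\mu,\nu)$ is admissible and $\theta=\nu t\le1/2$, then $\|R(t)\|_{1/(1-\theta)}\prec e^{\mu t}$.*

*Proof.* Lemma 1 gives $|R_{c_k}(t)|\prec e^{\mu t}V_k^\theta$. Direct summation gives, for $M\ge1$,

$$
\frac1N\sum_{\|k\|\le M}V_k^{2\theta}\prec(M/L)^{d(1-2\theta)}. \tag{11}
$$

In particular $\|R(t)\|_2\prec e^{\mu t}$, which controls the site $x=0$. The other sites are covered by $O(\log N)$ sets

$$
X=\{x:\|x\|\le\ell,\ |x_j|>\ell/2\},
$$

with $\ell<L$ a power of two and $1\le j\le d$. By Hölder's inequality it suffices to prove

$$
\|R(t)\|_{\ell^2(X)}\prec e^{\mu t}\ell^{d(\theta-1/2)}. \tag{12}
$$

Take $n=\lceil L/4\ell\rceil$ and $g(x)=e^{-2\pi inx_j/L}-1$. On $X$ one has $1/8\le n|x_j|/L\le3/4$, so $|g|$ is bounded below there. Everywhere, $|g|\le C\min(1,\|x\|/\ell)$. Multiplication by $g$ acts in Fourier space as the difference $\partial$ with step $n$ in direction $j$. The left side of (12) is thus at most a constant times the $L^2$ norm of $\partial^dR_{c_k}(t)$, taken with the normalized measure on $k$.

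The modes with $\|k\|\le2dn$ satisfy the required bound by (11). For the others, every shifted wave number involved has $V\le(4\ell)^d$. Apply repeatedly the Leibniz rule and the identity

$$
R_c-R_{c'}=(c-c')\,R_c\star R_{c'}.
$$

This expresses $\partial^dR_{c_k}$ as a finite sum. Each term is a time convolution of at most $d+1$ resolvents, multiplied by $\prod_i\partial^{m_i}c$ at shifted arguments, with $m_i\ge1$ and $\sum_im_i=d$. The convolution is $\prec e^{\mu t}\ell^{d\theta}$.

The Hausdorff–Young inequality and (2) give, for $1\le m\le d$,

$$
\|\partial^mc\|_{L^{2d/m}}\le\|g^mJ\|_{2d/(2d-m)}\le C\ell^{-m/2}.
$$

By Hölder's inequality, the product has $L^2$ norm at most $C\ell^{-d/2}$. This proves (12). ∎

## 4. Validity time of the Vlasov description

**Theorem 1.** *Fix $\delta\in(0,1)$ and let $T=\min\{(1-\delta)T_N,\,B\log N\}$. Let $(\mu,\nu)$ be admissible, let $\psi$ be a deterministic complex function on the lattice, and set $1/b(t)=1/2+\nu t$. With overwhelming probability, for all $t\le T$,*

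$$
\max_x|h_x(t)|\le r^{-\delta/3}, \tag{13}
$$

$$
\Big|\sum_x\psi_x\big(S_x(t)-S_x^{\rm lin}(t)\big)\Big|\le r^{-\delta/3}\,e^{\mu t}\|\psi\|_{b(t)}. \tag{14}
$$

By (5) and (13), every rotator stays within $o(1)$ of its free trajectory. Estimate (14) is finer, since it resolves collective amplitudes far below the local noise.

*Proof.* Put

$$
\eta=r^{-2\delta/5},\qquad \rho=(\log N)^2,\qquad h^*(t)=\max_x\sup_{t'\le t}|h_x(t')|,
$$

and fix an exponent $D\ge1$ for the failure probability.

**Step 1: random coefficients.** Define

$$
\xi_x(t,t')=e^{ip_x^0(t-t')}-\varphi(t-t'),\qquad \zeta_x(t,t')=S_x^0(t)S_x^0(t').
$$

Consider all vectors of the form $a_x=J(z-x)J(x-y)$ or $a_x=\psi_xJ(x-y)$, where $y,z$ are sites. We require, for all of them and all $t'\le t\le T$,

$$
\Big|\sum_xa_x\xi_x\Big|\le\rho\|a\|_2,\qquad \max_x|p_x^0|\le N^{D+1}, \tag{15}
$$

$$
\Big|\sum_xa_x\zeta_x\Big|\le\rho\|a\|_2. \tag{16}
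$$

The $\xi_x$ are bounded, independent and centered. Markov's inequality for the momenta, and Hoeffding's inequality on a time grid of polynomially small mesh, show that (15) fails with probability $O(N^{-D})$.

From now on we condition on momenta satisfying (15), so that probabilities refer to the angles. The same argument shows that (16) fails with probability at most $e^{-\rho^2/C}$.

**Step 2: sensitivity to the initial angles.** Suppose that $h^*(t_1)\le3\eta$ for some $t_1\le T$, and that (16) holds with $3\rho$ in place of $\rho$. Let $y$ be the derivative of $q$ along a unit vector $v$ in the space of initial angles. Then $Y=iSy$ is the derivative of $S$, and

$$
\ddot y_x=\operatorname{Im}\big(\bar S_x(JY)_x\big)-\operatorname{Re}(h_x\bar S_x)\,y_x,\qquad y(0)=v,\quad \dot y(0)=0.
$$

Integrate twice, multiply by $iS_x(t)$, and use $|S_x-S_x^0|\le3\eta t^2/2$. This gives

$$
Y=Y^0+K\star JY+\Xi JY+E, \tag{17}
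$$

where $Y^0=iS^0v$ and

$$
(\Xi F)_x(t)=\frac12\int_0^t(t-t')\big[\xi_x(t,t')F_x(t')-\zeta_x(t,t')\bar F_x(t')\big]dt' .
$$

For every $b'\ge2$, the remainder obeys

$$
\|E(t)\|_{b'}\prec\eta\Big(1+\sup_{t'\le t}\|Y(t')\|_{b'}\Big).
$$

Let $1/b'(t)=1/2-\nu t$, which is at least $\delta/2$, and introduce the norm

$$
[F]=\sup_{t\le t_1}e^{-\mu t}\|F(t)\|_{b'(t)}.
$$

Since $b'(t)$ is nondecreasing, the operators $J$, $K\star$ and $\Xi$ have norm $\prec1$, and $[E]\prec\eta(1+[Y])$. By Lemma 2 and Young's inequality, convolution with $R(t-t')$ maps $\ell^{b'(t')}$ to $\ell^{b'(t)}$ with norm $\prec e^{\mu(t-t')}$. Hence $R\star$ and $G$ also have norm $\prec1$.

The operator $\Xi$ becomes small between two factors $J$. By (15) and (16), the spatial kernels in $J\Xi J$ are $\prec(J^2*J^2)^{1/2}$, where $J^2$ is the pointwise square. In the sum defining $(J^2*J^2)(x)$, one of the two arguments has length at least $|x|/2$. Since $\|J\|_2^2\le A/r$, we obtain

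$$
(J^2*J^2)^{1/2}(x)\le\frac{Cr^{-1/2}}{r+|x|^d}.
$$

The sum of the right side is $\prec r^{-1/2}\le\eta$. Thus $[J\Xi JF]\prec\eta[F]$.

Equation (17) gives $[Y]\prec1+[JY]+\eta[Y]$. Applying $J$ to (17) and solving gives

$$
JY=GJ(Y^0+E)+G\,J\Xi JY,
$$

so $[JY]\prec1+\eta[Y]$. Together these imply $[Y]\prec1$.

By (2), $\|J\|_{b(t)}\le(A/r)^{1/2-\nu t}\le Cr^{-\delta/2}$. Use the pair $(0,1/2T_N)$ and Hölder's inequality. The gradient with respect to the initial angles then satisfies

$$
|\nabla h_x(t)|\prec r^{-\delta/2},\qquad t\le t_1. \tag{18}
$$

For a general admissible pair, the derivative of $S-S^{\rm lin}$ is

$$
Y-GY^0=GE+R\star J\Xi JY+\Xi JY .
$$

The first two terms have norm $\prec\eta$. When the third is summed against $\psi$, the coefficients of $Y(t')$ and $\bar Y(t')$ are $\prec(|\psi|^2*J^2)^{1/2}$. Because $b=b(t)\le2$, subadditivity of the power $b/2$ gives

$$
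\big\|(|\psi|^2*J^2)^{1/2}\big\|_b\le\|\psi\|_b\|J\|_b\le C\eta\|\psi\|_b .
$$

Consequently

$$
\Big|\nabla\sum_x\psi_x(S_x-S_x^{\rm lin})(t)\Big|\prec\eta\,e^{\mu t}\|\psi\|_{b(t)},\qquad t\le t_1. \tag{19}
$$

Without the assumptions of this step, the gradients in (18) and (19) are at most $N^C$ and $N^C\|\psi\|_2$. Indeed, the Hessian of the potential has norm at most 2, and $\lambda_{\max}<1$.

**Step 3: concentration.** Independent uniform angles are a Lipschitz image of a standard Gaussian vector, with a constant independent of $N$. They therefore inherit two standard Gaussian inequalities [16,17]:

- The Euclidean $\rho$-neighborhood of a set of probability at least $1/2$ has probability at least $1-e^{-\rho^2/C}$.
- For smooth $F$ and $n\ge2$, one has $\|F-\mathbb EF\|_{L^n}\le C\sqrt n\,\|\nabla F\|_{L^n}$.

A common rotation of all initial angles preserves their law and multiplies $S$ and $S^{\rm lin}$ by a phase. Both therefore have mean zero, even after conditioning on the momenta.

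Suppose that $h^*(t_1)\le\eta$ with probability at least $3/4$. The set where (16) also holds has probability at least $1/2$. Follow a segment of length at most $\rho$ from a point of this set. By Cauchy–Schwarz, (16) remains true with $3\rho$. As long as $h^*(t_1)\le3\eta$, Eq. (18) bounds its total change by $o(\eta)$. By continuity, $h^*(t_1)\le2\eta$ along the whole segment.

Thus (18) and (19) hold outside a set of probability $e^{-\rho^2/C}$. Take $n=\lceil\log N\rceil$. The exceptional set contributes at most $N^Ce^{-\rho^2/(Cn)}$ to the $L^n$ norm of the gradient in (18), which is negligible. The same holds for (19), with an extra factor $\|\psi\|_2$. It follows that, for $t\le t_1$,

$$
\|h_x(t)\|_{L^n}\prec r^{-\delta/2},\qquad
\Big\|\sum_x\psi_x(S_x-S_x^{\rm lin})(t)\Big\|_{L^n}\prec\eta\,e^{\mu t}\|\psi\|_{b(t)}. \tag{20}
$$

Time derivatives are bounded by a power of $N$. Markov's inequality and a union bound over sites and a time grid now give $h^*(t_1)\le\eta/2$ with probability at least $1-N^{-D}$. Since $|\dot h_x|\le N^{D+1}+T$, the hypothesis of this step then holds at time $\min(t_1+N^{-D-3},T)$.

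The hypothesis holds at $t_1=0$ by Hoeffding's inequality, so by induction it holds at $t_1=T$. A last application of (20) on a time grid proves (13) and (14), because $2\delta/5>\delta/3$. ∎

We apply the theorem to averages $M(t)=\sum_x\psi_xS_x(t)$, where $|\psi_x|=1/V$ on a set of $V\ge r$ sites and $\psi=0$ elsewhere. Write $\hat\psi_k=\sum_x\psi_xe^{2\pi ik\cdot x/L}$, and put

$$
W=e^{\mu t}V^{\nu t-1/2},\qquad
\sigma^2=\frac1N\sum_k|\hat\psi_k|^2\int|u_{c_k}(t,p)|^2f_0\,dp. \tag{21}
$$

**Corollary.** *For $t\le T$, one has $\sigma\prec W$, and $|M(t)|\prec W$ with overwhelming probability. If $\sigma\ge r^{-\delta/4}W$, then $M(t)/\sigma$ converges in law to a standard complex Gaussian.*

*Proof.* The linear prediction is a sum $\sum_ye^{iq_y^0}a_y(p_y^0)$ of independent, rotation-invariant terms, with total variance $\sigma^2$. For fixed $p$, the function $y\mapsto a_y(p)$ is the convolution of $\psi$ with the kernel whose multiplier is $u_{c_k}(t,p)$. Lemma 2 and Young's inequality give $\sigma\prec W$ and $|a_y|\prec WV^{-1/2}$.

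Bernstein's inequality and Lindeberg's theorem yield both claims for the linear prediction. By (14), the error is at most $r^{-\delta/3}W$. ∎

## 5. Growth rates and selected modes for the α-HMF model

Take the coupling (3). For fixed $k$, the eigenvalue $c_k$ tends to

$$
c_k(\alpha)=\frac{\int\cos(2\pi k\cdot y)\,|y|^{-\alpha}dy}{\int|y|^{-\alpha}dy},
$$

with both integrals over $[-1/2,1/2]^d$. Define

$$
\bar\lambda=\max_k\lambda(c_k(\alpha)),\qquad m_k(t)=\frac1N\sum_xe^{-2\pi ik\cdot x/L}S_x(t).
$$

**Theorem 2.** *Let $0\le\alpha<d$ and $\bar\lambda>0$. Then $T_N/\log N\to1/(2\bar\lambda)$. Fix $k$, and let $t=\tau\log N$ with $0<\tau<1/(2\bar\lambda)$.*

1. *If $\lambda(c_k(\alpha))=\bar\lambda$, then $m_k(t)/\sigma_k$ converges in law to a standard complex Gaussian, where $\sigma_k=N^{\bar\lambda\tau-1/2+o(1)}$.*
2. *Otherwise there is $\gamma>0$ such that $|m_k(t)|\le N^{\bar\lambda\tau-1/2-\gamma}$ with probability tending to one.*

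*Proof.* For $k\ne0$, let $z$ be a lattice vector of length $\lceil L/4\|k\|\rceil$ along the largest component of $k$. Then $|e^{2\pi ik\cdot z/L}-1|\ge\sqrt2$, so any function $F$ on the lattice satisfies

$$
\Big|\sum_xF(x)e^{-2\pi ik\cdot x/L}\Big|\le\|F-F(\cdot+z)\|_1. \tag{22}
$$

Apply this to $J$, splitting the norm at $|x|=2|z|$. We obtain $|c_k|\le C\|k\|^{-\gamma_0}$, with $\gamma_0=\frac12\min(1,d-\alpha)$.

Recall that $\lambda(c)\le\sqrt{|c|/2}$. By treating $\|k\|\le\sqrt L$ and $\|k\|>\sqrt L$ separately, we see that only boundedly many modes can attain the minimum in (9). Hence $\lambda_{\max}\to\bar\lambda$ and $T_N/\log N\to1/(2\bar\lambda)$.

Use the pair $(\lambda_{\max},0)$ and a plane wave $\psi$, so that $V=N$ and $W=N^{\bar\lambda\tau-1/2+o(1)}$. In the first case Lemma 1(b) gives $\sigma\ge N^{-o(1)}W$, and the Corollary applies. In the second case Lemma 1(a) makes $\sigma$ smaller than $W$ by a power of $N$. Chebyshev's inequality and (14) conclude the proof. ∎

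The selected amplitudes reach $N^{-\varepsilon}$ before $T_N$, for every $\varepsilon>0$. At time $(1+\delta)T_N$ their variance in the linear theory diverges, whereas $|m_k|\le1$. The time in Theorem 1 is therefore optimal.

For single-humped $f_0$, the rate $\lambda(c)$ increases with $c$, and $c_k(\alpha)<1=c_0$ for $k\neq0$. The mean-field mode is then the only one selected. This proves the dominance observed in [2] for the waterbag, during the whole exponential stage.

The conclusion fails for general $f_0$. Fix $0<\alpha<d$, and let $c_1$ be the value of $c_k(\alpha)$ at $k=(1,0,\dots,0)$. Since $|y|^{-\alpha}$ decreases strictly in $|y_1|$, we have $0<c_1<1$. Consider the slightly hollow waterbag

$$
f_0=(1+\chi)w_\Delta-\chi w_1,\qquad \Delta^2=1+\frac{c_1}2,\qquad 0<\chi<\min\Big\{1,\frac{(1-c_1)^2}{4c_1}\Big\}. \tag{23}
$$

It is a probability density because $\chi(\Delta-1)<1$. With $Z=z^2+1$, the dispersion relation (7) becomes

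$$
Z^2-\frac{c-c_1}{2}\,Z+\frac{\chi\,c\,c_1}{4}=0 .
$$

For $c=1$ the discriminant is positive and both roots lie in $(0,1/2)$. Thus $z^2<0$ and $\lambda(1)=0$. For $c=c_1$ the roots are $Z=\pm ic_1\sqrt\chi/2$, and

$$
\lambda(c_1)=\operatorname{Re}\sqrt{-1+ic_1\sqrt\chi/2}>0 .
$$

This is the usual collision of two neutral waves, and it occurs only in a window of values of $c$. Related re-entrant behavior is known for double-humped distributions in the HMF model [18].

In the HMF model, $c_k=\delta_{k0}$. The state (23) then has $T_N=\infty$, and the Corollary gives $|m_k(t)|\prec N^{-1/2}$ at any time $t\le B\log N$, for every $B$. In the $\alpha$-HMF model, the same state develops a spatial modulation of amplitude $N^{-\varepsilon}$ before time $T_N\simeq\log N/(2\bar\lambda)$, while $m_0$ stays smaller by a power of $N$. The conjectured equivalence of the two models is false.

## 6. The marginal exponent α = d

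Take the coupling (4), with $r=N^{o(1)}$ and $\log r/\log\log N\to\infty$. Its spectrum is

$$
c_k=\frac{\log(1+V_k/r)+O(1)}{\log(N/r)}. \tag{24}
$$

To prove this, let $v_d$ be the volume of the unit ball. Comparison with an integral gives $\tilde N=v_d\log(N/r)+O(1)$. For $k\ne0$, split the Fourier sum of $(r+|x|^d)^{-1}$ at $|x|=\ell:=L/\|k\|$. In the inner part, replacing the phase by one costs at most

$$
C\ell^{-1}\sum_{0<|x|\le\ell}|x|^{1-d}=O(1),
$$

and leaves $v_d\log(1+V_k/r)+O(1)$. The outer part is $O(1)$ by (22).

Writing $V_k=N^{s_k}$, we obtain $c_k=s_k+o(1)$ uniformly in $k$. Every fixed mode has $c_k\to1$, as noticed in [2]. On the logarithmic scale $s$, however, the spectrum fills $[0,1]$. Smaller domains grow more slowly, but they start from a larger seed.

Assume that $f_0$ is single-humped, with $1<\hat K(0^+)<\infty$. Then $\lambda(1)>0$, and $\lambda(s)=0$ for small $s$. Set

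$$
\tau_*=\min_{0<s\le1}\frac{s}{2\lambda(s)}, \tag{25}
$$

and suppose that the minimum is attained at a single point $s_*$.

**Theorem 3.** *Under these assumptions, $T_N/\log N\to\tau_*$. Let $t=\tau\log N$ with $0<\tau<\tau_*$. All local fields tend to zero uniformly on $[0,t]$, and the following statements hold in probability.*

1. *On cubes of a suitable size $N^{s_*+o(1)}$, the magnetization has modulus $N^{-s_*(1-\tau/\tau_*)/2+o(1)}$. It is asymptotically Gaussian after normalization.*
2. *For each $s\in(s_*,1]$ there is $\gamma(s)>0$, independent of $\tau$, such that the magnetization of a cube of $N^{s+o(1)}$ sites has modulus at most $N^{-\gamma(s)}$.*
3. *The global magnetization satisfies $|m_0(t)|=N^{\lambda(1)\tau-1/2+o(1)}$.*

*Proof.* The limit of $T_N$ follows from (24), the continuity of $\lambda$ and its vanishing near zero. The claim about the fields is (13).

(1) Let $k_*$ attain the minimum in (9), so that $s_{k_*}\to s_*$. Put $n=\max(1,\|k_*\|)$, and let $\psi$ be the normalized indicator of a cube of side $\lfloor L/2n\rfloor$. Its volume $V$ is comparable to $V_{k_*}$.

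For $\|k\|\le n$ one has $|\hat\psi_k|\ge(2/\pi)^d$, and (24) gives $c_k\ge c_{k_*}-O(1/\log N)$. Since $\lambda$ is nondecreasing and is Lipschitz near $s_*$,

$$
e^{\lambda(c_k)t}\ge C^{-1}e^{\lambda(c_{k_*})t}=C^{-1}V_{k_*}^{\,t/2T_N}.
$$

There are at least $N/V_{k_*}$ such modes. Lemma 1(b) and (21) therefore give

$$
\sigma^2\ge C^{-1}V^{t/T_N-1}. \tag{26}
$$

The right side is $C^{-1}W^2$ for the pair $(0,1/2T_N)$, so the Corollary applies.

(2) Choose $s'\in(s_*,s)$. For small $\varepsilon>0$, the line

$$
l(x)=\frac{x}{2\tau_*}+\varepsilon(s'-x)
$$

lies strictly above $\lambda(x)$ on $[0,1]$. For $x<s'$ this follows from (25), and for $x\ge s'$ from the uniqueness of the minimizer. Hence $\mu=\varepsilon s'$ and $\nu=(1/2\tau_*-\varepsilon)/\log N$ form an admissible pair for large $N$. The Corollary bounds the magnetization by $N^{\tau l(s)-s/2+o(1)}$, and

$$
\tau l(s)-s/2\le-\varepsilon\tau_*(s-s')<0 .
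$$

(3) Apply the Corollary with $\psi=1/N$ and the pair $(\lambda(1),0)$. Lemma 1(b) gives $\sigma\ge C^{-1}W$. ∎

As $\tau$ approaches $\tau_*$, the exponent in (1) tends to zero, while all cubes with $s>s_*$ remain polynomially weakly magnetized. The bound (26) on the linear variance also holds at $t=(1+\delta)T_N$, where it diverges. The time $T_N$ is again optimal.

For the waterbag $w_\Delta$, the growth rate is $\lambda(s)=\sqrt{s/2-\Delta^2}$ when $s>2\Delta^2$ [2]. The minimum in (25) is explicit:

$$
(s_*,\tau_*)=
\begin{cases}
\big(4\Delta^2,\ 2\Delta\big), & 0<\Delta<1/2,\\[4pt]
\big(1,\ (2-4\Delta^2)^{-1/2}\big), & 1/2\le\Delta<1/\sqrt2 .
\end{cases} \tag{27}
$$

A transition thus occurs at $\Delta=1/2$, inside the unstable range. Below it, the mean-field mode still has the largest growth rate, but mesoscopic domains overtake it. For example, $\Delta=1/4$ selects domains of $N^{1/4}$ sites at time $\frac12\log N$. As that time is approached, the global magnetization is still only about $N^{\sqrt7/8-1/2}\approx N^{-0.17}$.

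## 7. Conclusions

The linearized Vlasov equation governs the finite lattice up to the explicit time $T_N$, for every coupling that satisfies (2) with enough effective neighbors. In particular, the strong local noise present for $\alpha>d/2$ does not affect the growth of the fastest modes.

The dominance of the mean-field mode holds for single-humped states when $\alpha<d$. It fails for the hollow waterbag (23) at every $0<\alpha<d$. At $\alpha=d$ it fails for ordinary waterbags with $\Delta<1/2$, where the selected domain size is a nontrivial power of $N$.

Two questions remain open. First, we follow the selected amplitudes up to $N^{-\varepsilon}$ for any $\varepsilon>0$, but we do not treat their saturation or the later evolution. Second, at $\alpha=d$ the core must contain more sites than any power of $\log N$. The unsoftened coupling satisfies (2) only with $r$ of order $\log N$, so it is not covered by the proof.
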